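# Complete quark-model relations for the low-energy constants of baryon chiral perturbation theory with explicit Δ(1232)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We match the two-flavor $\pi NN$, $\pi N\Delta$ and $\pi\Delta\Delta$ chiral Lagrangians to the quark model in the static limit, keeping operators that act on one, two and three quarks. The matching has no adjustable factor and holds at every chiral order. With arbitrary one- and two-quark couplings, the low-energy constants of orders $p$ to $p^4$ obey exactly 1, 5, 45 and 268 sum rules. For one-quark couplings and any binding that is independent of spin and flavor, 2, 8, 38 and 137 relations hold without a spectator approximation. In that approximation, the seven factors introduced by Jiang et al. are $k_1=k_2=1$ and $k_3=\dots=k_7=0$. The published third-order $\Delta$ Lagrangians are neither complete nor minimal, so we work in a repaired basis.

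## 1 Introduction

The $\Delta(1232)$ lies about 300 MeV above the nucleon and couples strongly to the $\pi N$ channel. It is therefore often kept as an explicit field in chiral perturbation theory, with the mass difference counted as a soft momentum $p$ [3]. The price is a large number of low-energy constants (LECs). Besides ${\cal L}_{\pi NN}$ [4], one needs ${\cal L}_{\pi N\Delta}$ and ${\cal L}_{\pi\Delta\Delta}$ [5], and few of their constants can be measured. Relations among the three sectors are thus useful.

Jiang et al. [1], extending their work on spin-1/2 baryons [2], derived such relations through ${\cal O}(p^3)$ from the chiral quark model. They treated two quarks as spectators and connected hadron and quark vertices by ten structure correspondences, which contain seven factors $k_1,\dots,k_7$. Two factors were chosen phenomenologically and five were left open. Couplings that need more than one active quark were set to zero, and their study was deferred.

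Several other works are close to this problem. The expansion in many-quark operators is due to Morpurgo [6] and, in the $1/N_c$ expansion, to Dashen, Jenkins and Manohar [7]. Its connection with chiral Lagrangians was developed in Refs. [8,9]. Lutz and collaborators derived large-$N_c$ sum rules for selected classes of three-flavor terms of second and third order [10,11].

The Lagrangians themselves have also been revisited. A second-order $N\Delta$ term absent from Ref. [5] appears in Refs. [3,12] and is discussed in Ref. [13]. A mismatch at third order was noted in Ref. [11]. Systematic constructions of baryon operator bases now exist [14], and the recent on-shell algorithm of Dong et al. [15] includes the decuplet. We claim no priority for the spin-flavor algebra or for the general construction of bases.

Our result is the matching of *all* terms of the three Lagrangians, at any order, to quark operators with any number of active quarks. It determines the seven factors, supplies the deferred contributions, and identifies every relation that survives two-quark corrections. As in Ref. [1], the matching is done for static baryons at tree level.

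Section 2 arranges the Lagrangians by spin and isospin rank. Section 3 gives the quark matrix elements, and Section 4 the LEC relations. The factors $k_i$ are fixed in Section 5. Section 6 discusses the range of validity.

## 2 Chiral Lagrangians in the baryon rest frame

We use the fields and couplings of Tables 1–3 of Ref. [1]. The nucleon couplings are $g_A,\alpha_i^{(n)}$, the quark couplings are $g_A^q,\beta_i^{(n)}$, the $\Delta\Delta$ couplings are $e_1^{(1)},\hat e_i^{(n)}$, and the $N\Delta$ couplings are $f_1^{(1)},\hat f_i^{(n)}$. Powers of $m_\Delta-m_N$ multiplying a lower-order term are absorbed in its LEC, so a common mass $m$ suffices. With $v^\mu=(1,\vec 0)$ and $\varepsilon^{0123}=-1$, the static limit is

$$\gamma^i\gamma_5\to\sigma^i,\quad \sigma^{ij}\to\epsilon^{ijk}\sigma^k,\quad D^\mu\to-imv^\mu,\quad D^{\mu\nu}\to-2m^2v^\mu v^\nu,\quad T^\mu\to(0,S^i\Delta).\tag{1}$$

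Here $S^i$ is the $2\times4$ transition spin of Ref. [1].

The field $\Delta$ has three symmetric spin indices and three symmetric flavor indices. Let $\sigma_r$ and $\tau_r$ act on the $r$th of them. The explicit matrices give

$$\begin{aligned}
&\sigma^iS^i=0,\qquad \sigma^iS^j-\sigma^jS^i=-i\epsilon^{ijk}S^k,\qquad S^{k\dagger}\sigma^iS^k=\sigma_1^i,\\
&S^{i\dagger}S^j=\tfrac12(\delta^{ij}-\sigma_1^i\sigma_2^j)+\tfrac i2\epsilon^{ijk}\sigma_1^k,\qquad \epsilon^{ijl}S^{i\dagger}\sigma^kS^j=i\sigma_1^k\sigma_2^l .
\end{aligned}\tag{2}$$

The symmetric traceless part of $S^{i\dagger}\sigma^jS^k$ equals that of $-\frac12\sigma_1^i\sigma_2^j\sigma_3^k$. The flavor transition operator is defined by $\bar N\Theta^AT=\epsilon^{bc}\bar N^d(\tau^A)^{be}T^{cde}$. It equals $\sqrt2$ times the matrix $S^A$, acting in isospin space.

We call each of $u^\mu$, $f_\pm^{\mu\nu}$, $\chi_\pm$, with any number of derivatives $\nabla$, one *block*. We write $E^i=f^{0i}$ and $B^i=\epsilon^{ijk}f^{jk}$, with subscripts $+,s,-$ for $\tilde f_+,\langle f_+\rangle,f_-$. Let $\cal T$ be time reversal combined with an isospin rotation by $\pi$ about the second axis. It reverses both $\sigma^i$ and $\tau^A$. The components, with their spin and parity, are

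$$\begin{aligned}
{\cal T}\text{ even:}\quad&u^i(1^+),\ B_+(1^+),\ E_s(1^-),\ B_-(1^-),\ \langle\chi_+\rangle(0^+),\ i\tilde\chi_-(0^-),\ \nabla^i(1^-);\\
{\cal T}\text{ odd:}\quad&u^0(0^-),\ E_+(1^-),\ B_s(1^+),\ E_-(1^+),\ \tilde\chi_+(0^+),\ i\langle\chi_-\rangle(0^-),\ \nabla^0(0^+).
\end{aligned}\tag{3}$$

Products of these components decompose into real symmetric traceless tensors $X$ of spin rank $\ell$ and isospin rank $t$. We call $X$ *natural*, of type $\ell t$, if its $\cal T$ parity is $(-1)^{\ell+t}$. Otherwise its type is written $\overline{\ell t}$.

By the Wigner–Eckart theorem, a parity-even $X$ has at most three static couplings:

$$\begin{aligned}
{\cal L}_X=X^{i_1\dots i_\ell,A_1\dots A_t}\Big[\,&c_N\,N^\dagger\sigma^{[\ell]}\tau^{[t]}N+c_\Delta\,\Delta^\dagger\sigma_1^{i_1}\cdots\sigma_\ell^{i_\ell}\,\tau_1^{A_1}\cdots\tau_t^{A_t}\Delta\\
&+\big(\eta\,c_T\,N^\dagger S^{[\ell]}\Theta^{[t]}\Delta+\text{h.c.}\big)\Big].
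\end{aligned}\tag{4}$$

Here $\sigma^{[0]}=1$, $\sigma^{[1]}=\sigma^{i_1}$, $S^{[1]}=S^{i_1}$ and $S^{[2]}=\sigma^{i_1}S^{i_2}$, with the same definitions in isospin. All operators shown have $\cal T$ parity $(-1)^{\ell+t}$. The real constants that exist are therefore:

- $c_N$, for natural $X$ with $\ell,t\le1$;
- $c_\Delta$, for natural $X$ with $\ell,t\le3$;
- $c_T$, for every $X$ with $\ell,t\in\{1,2\}$, where $\eta=1$ if $X$ is natural and $\eta=i$ otherwise.

We now show that *the independent LECs of order $p^n$ are these constants, with $X$ running over a basis of parity-even tensors of order $n$ modulo total time derivatives.*

First, order the terms by their number of blocks. Commutators of covariant derivatives, the nonlinear parts of the Bianchi identities, and the interaction parts of the baryon equations of motion all add blocks. At a fixed number of blocks, derivatives thus commute and the baryons obey free equations and subsidiary conditions. The pion equation of motion and the identity $f_-^{\mu\nu}=\nabla^\nu u^\mu-\nabla^\mu u^\nu$ express $\tilde\chi_-$ and $f_-$ through an otherwise unconstrained $u^\mu$. By the standard correspondence between operators and contact amplitudes [16], a term is then characterized by its contact amplitude between on-shell baryons.

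Second, evaluate this amplitude in the frame where the sum of the two baryon momenta is at rest. Lorentz invariance makes this sufficient. In this frame the boson momenta obey $\sum_rq_r^0=0$, and the spinors are power series in $\sum_r\vec q_r/m$ that start with the rest spinors. The lowest term of the amplitude is therefore a sum of vertices (4), defined modulo total time derivatives.

Third, each vertex (4) is the lowest term of a covariant one. Express its spin operator through $S^i$ and $\sigma^i$, substitute

$$\begin{gathered}
v^\mu\to iD^\mu/m,\qquad \sigma^i\to\gamma^\mu\gamma_5,\qquad S^i\Delta\to T^\mu,\\
\delta^{ij}\to v^\mu v^\nu-g^{\mu\nu},\qquad \epsilon^{ijk}\to\varepsilon^{\mu\nu\lambda\rho}v_\rho,
\end{gathered}\tag{5}$$

and take the Hermitian part. This preserves $P$ and $\cal T$, and hence $C$. Subtracting such terms from an arbitrary term raises its order or its number of blocks. Since the number of blocks cannot exceed the order, they span the Lagrangian order by order.

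Finally, these terms are independent because their lowest amplitudes are. A hidden relation would need a field redefinition that leaves the free action unchanged, and thus a nonconstant $X$ with $\nabla^0X=0$. There is none, since $\nabla^0$ multiplies an amplitude by $\sum_rq_r^0$. This completes the argument.

Because $\nabla^0$ is injective, the tensors of all orders are counted by

$$\begin{aligned}
H&=(1-\lambda\theta)\big({\rm PE}[L]-1\big),\qquad V=\theta+\rho\xi,\qquad {\cal D}={\rm PE}[\lambda V],\\
L&={\cal D}\big[\lambda\rho V\omega+\lambda^2(1+\theta\omega+\rho\theta)\big]+(\omega+\theta)\big[1+(\lambda V-1){\cal D}\big].
\end{aligned}\tag{6}$$

Here $\lambda$ counts the order, and $\xi,\omega$ are the characters of spin 1 and isospin 1. The signs $\rho,\theta$ record $P$ and $\cal T$, and PE is the character of the symmetric algebra. The terms of $L$ describe $u^\mu$, the fields $\langle\chi_+\rangle,\tilde\chi_+,\langle\chi_-\rangle$, and $f_+$ modulo its Bianchi identity. One keeps the parity-even part of $H$.

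Table 1 lists the result through third order. It follows from the Clebsch–Gordan series with Bose symmetry. For example, the removal of $\nabla^0(u^0u^0)$ and $\nabla^0(u^iu^j)$ eliminates the symmetric parts of $u^0h^{00}$ and $u^ih^{0j}$. Likewise, the curl of $E_+$ is a time derivative.

**Table 1.** Tensors $X$ that have a coupling. Each entry is the part of the product with the stated type. The last three columns count LECs, with the numbers used in Ref. [1] in brackets.

| Order | Products and types | $NN$ | $\Delta\Delta$ | $N\Delta$ |
|---|---|---|---|---|
| $p$ | $u^i$: 11 | 1 | 1 [1] | 1 [1] |
| $p^2$ | $u^iu^j$: 00, 02, 20, 11, 22; $\ u^0u^0$: 00, 02 | 3 | 7 [7] | 2 [2] |
| | $B_+$: 11; $\ B_s$: 10; $\ E_-$: $\overline{11}$; $\ \langle\chi_+\rangle$: 00; $\ \tilde\chi_+$: 01 | 4 | 4 [4] | 2 [1] |
| $p^3$ | $u^iu^ju^k$: 00, 11, 11, 22, 13, 31, 33, $\overline{12}$, $\overline{21}$; $\ u^0u^0u^i$: 11, 11, 13, $\overline{12}$ | 5 | 10 [11] | 8 [8] |
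| | $u^0h^{00}$: 01; $\ u^0h^{ij}$: 21, $\overline{22}$; $\ u^ih^{0j}$: 01, 10, 12, 21 | 3 | 6 [3] | 4 [2] |
| | $u^iB_+^j$: 00, 02, 20, 11, 22, $\overline{12}$, $\overline{21}$; $\ u^0E_+^i$: 11, $\overline{12}$; $\ u^iB_s^j$: 01, 21, $\overline{11}$; $\ u^0E_s^i$: $\overline{11}$ | 4 | 8 [9] | 9 [9] |
| | $u^iE_-^j$: 01, 10, 12, 21, $\overline{11}$, $\overline{22}$; $\ u^0B_-^i$: 10, 12, $\overline{11}$ | 3 | 6 [6] | 6 [8] |
| | $\nabla^iE_+^j$: 01, 21; $\ \nabla^iE_s^j$: 00, 20 | 2 | 4 [2] | 1 [0] |
| | $\nabla^iB_-^j$: 11, $\overline{21}$ | 1 | 1 [1] | 2 [2] |
| | $\nabla^i\nabla^ju^k$: 31 | 0 | 1 [0] | 0 [0] |
| | $u^i\langle\chi_+\rangle$: 11; $\ u^i\tilde\chi_+$: 10, 12, $\overline{11}$; $\ i\nabla^i\tilde\chi_-$: 11; $\ i\nabla^i\langle\chi_-\rangle$: 10; $\ iu^0\tilde\chi_-$: 01 | 5 | 6 [6] | 4 [4] |

Where type 11 occurs twice, one may choose $\langle u^ju^j\rangle u^i$ and $\langle u^iu^j\rangle u^j$, and the same pair with $j$ replaced by 0.

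The nucleon totals, 7 and 23, agree with Ref. [4]. At third order we find 42 $\Delta\Delta$ terms and 34 $N\Delta$ terms, instead of 38 and 33. The published lists lack five $uh$ terms, three electric quadrupole terms, and the $F$-wave $\pi\Delta\Delta$ vertex anticipated in Ref. [12].

They also contain linear dependences. Let $O_i$ and $P_i$ be the terms multiplying $\hat e_i^{(3)}$ and $\hat f_i^{(3)}$. Equations (1) and (2) give, up to higher orders,

$$\begin{aligned}
O_7&\doteq2O_6-O_1+O_2+(O_9-O_{10})/2m^2,& O_{19}&\doteq-O_{15}+O_{25}/2m^2,\\
mP_{26}&\doteq-2P_{20}-P_{21},& mP_{27}&\doteq-2P_{23}-P_{24}.
\end{aligned}\tag{7}$$

Each follows by applying $\sigma^jS^k-\sigma^kS^j=-i\epsilon^{jkl}S^l$. For the first two, one also uses $S^{i\dagger}S^l-S^{l\dagger}S^i=i\epsilon^{ilk}\sigma_1^k$.

## 3 Quark operators and their baryon matrix elements

In the quark model, $N$ and $\Delta$ fill the symmetric representation ${\rm Sym}^3\mathbb C^4$. The vertex with tensor $X$ is $X$ contracted with a permutation-symmetric operator on the three quarks. Define

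$${\cal S}^i=\sum_r\sigma_r^i,\qquad {\cal I}^A=\sum_r\tau_r^A,\qquad {\cal G}^{iA}=\sum_r\sigma_r^i\tau_r^A .$$

In terms of normalized symmetric states,

$$\begin{aligned}
|p_{1/2}\rangle&=\sqrt{\tfrac23}\,|u_\uparrow u_\uparrow d_\downarrow\rangle-\sqrt{\tfrac13}\,|u_\uparrow u_\downarrow d_\uparrow\rangle,\\
|\Delta^+_{1/2}\rangle&=\sqrt{\tfrac13}\,|u_\uparrow u_\uparrow d_\downarrow\rangle+\sqrt{\tfrac23}\,|u_\uparrow u_\downarrow d_\uparrow\rangle .
\end{aligned}$$

The operator ${\cal G}^{33}$ equals $3$ and $-1$ on the two components. Its proton expectation value is thus $5/3$, and its transition element is $4\sqrt2/3$. Since $S^3\Theta^3=2\sqrt2/3$ between these states, the Wigner–Eckart theorem gives

$${\cal G}^{iA}\big|_{NN}=\tfrac53\sigma^i\tau^A,\qquad {\cal G}^{iA}\big|_{\Delta\Delta}=3\sigma_1^i\tau_1^A,\qquad {\cal G}^{iA}\big|_{N\Delta}=2S^i\Theta^A .\tag{8}$$

The generator ${\cal S}^i$ equals $\sigma^i$ on $N$ and $3\sigma_1^i$ on $\Delta$, and it has no transition element. The same holds for ${\cal I}^A$.

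The two-quark matrix elements follow by multiplication.

- The operator $K=\sum_{r\ne s}\vec\sigma_r\cdot\vec\sigma_s={\cal S}^2-9$ equals $-6$ on $N$ and $6$ on $\Delta$.
- The operator ${\cal S}^i{\cal I}^A-{\cal G}^{iA}=\sum_{r\ne s}\sigma_r^i\tau_s^A$ has $(c_N,c_\Delta,c_T)=(-\frac23,6,-2)$.
- The commutator $W^{iA}=\frac i{24}[{\cal G}^{iA},K]$ is a two-quark operator of type $\overline{11}$ with $c_T=1$.
- In the rank-two parts of ${\cal S}{\cal S}$, ${\cal I}{\cal I}$, ${\cal S}{\cal G}$, ${\cal I}{\cal G}$ and ${\cal G}{\cal G}$, the terms with both factors on one quark vanish. Six ordered pairs remain, so $c_\Delta=6$.
- For ${\cal S}{\cal G}$ and ${\cal I}{\cal G}$, Eq. (8) gives $c_T=2$.

For the transition element of ${\cal G}{\cal G}$, an intermediate nucleon contributes $\frac53\cdot2$. For an intermediate $\Delta$, note that $S^i$ is a vector operator, so $3S^i\sigma_1^j-\sigma^jS^i$ is antisymmetric in $i,j$. The same holds in isospin. This intermediate state therefore contributes $2\cdot3/9$, and the total is $c_T=4$.

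These operators are complete. Operators on at most two quarks form an equivariant image of ${\rm End}({\rm Sym}^2\mathbb C^4)$, and ${\rm Sym}^2\mathbb C^4=(1,1)\oplus(0,0)$ in spin and isospin. This space contains each pair $\ell,t\le2$ once, with one further copy of $(0,0)$ and two further copies of $(1,1)$. Together with $1,{\cal S},{\cal I},{\cal G}$, we have exhibited exactly this many independent Hermitian operators, each of definite $\cal T$ parity. Any remaining operator acts on all three quarks.

The number of active quarks is also limited by dynamics, as in Ref. [6]. Consider a static baryon with Hamiltonian $H_0+\sum_rV_r$. Let $H_0$ contain an arbitrary binding interaction that is independent of spin and flavor. Assume that its spatial ground state is a nondegenerate symmetric $S$ wave, separated from the other states by a gap. Let $V_r$ couple the external fields to quark $r$ in a chirally invariant way. Then *a vertex with $k$ blocks acts on at most $k$ quarks.*

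Indeed, the effective vertex of degree $k$ in the fields is a sum of products of at most $k$ factors $V_r$. They are separated by resolvents and projectors of $H_0$, which do not act on spin or flavor. Each product thus involves at most $k$ quarks. To isolate the $k$-block term, one subtracts the covariant completions and iterations of terms with fewer blocks. By induction on $k$, these obey the same bound. Removing a time derivative produces commutators of such terms, which also obey it.

## 4 Low-energy constant relations

For each tensor $X$, let $x$, $y$ and $z$ be the coefficients of the one-, two- and three-quark operators. We choose the three-quark operator to contribute only to $c_\Delta$ for natural $X$, and only to $c_T$ otherwise. Section 3 then gives Table 2, which is our main result.

**Table 2.** Matching at any chiral order. A dash means that no such operator or coupling exists.

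| Type | One quark | Two quarks | $c_N$ | $c_\Delta$ | $c_T$ |
|---|---|---|---|---|---|
| 00 | $\sum_r1$ | $K$ | $3x-6y$ | $3x+6y$ | – |
| 10, 01 | ${\cal S}$, ${\cal I}$ | – | $x$ | $3x+z$ | – |
| 11 | ${\cal G}$ | ${\cal SI}-{\cal G}$ | $(5x-2y)/3$ | $3x+6y+z$ | $2x-2y$ |
| 20, 02 | – | ${\cal SS}$, ${\cal II}$ | – | $6y$ | – |
| 21, 12 | – | ${\cal SG}$, ${\cal IG}$ | – | $6y+z$ | $2y$ |
| 22 | – | ${\cal GG}$ | – | $6y+z$ | $4y$ |
| natural, $\ell=3$ or $t=3$ | – | – | – | $z$ | – |
| $\overline{11}$ | – | $W$ | – | – | $y$ |
| $\overline{12},\overline{21},\overline{22}$ | – | – | – | – | $z$ |

Every row is an invertible linear map. Hence a Lagrangian arises from operators on at most two quarks *if and only if*, for every $X$,

$$\begin{aligned}
c_\Delta&=3c_N&&(10,\,01),&\qquad 9c_N-c_\Delta&=6c_T&&(11),\\
c_\Delta&=3c_T&&(21,\,12),& 2c_\Delta&=3c_T&&(22),\\
c_\Delta&=0&&(\ell=3\text{ or }t=3),& c_T&=0&&(\overline{12},\,\overline{21},\,\overline{22}).
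\end{aligned}\tag{9}$$

The violation of each sum rule measures one three-quark coupling.

The spectator approximation is $y=z=0$. It gives $c_\Delta=c_N$ for type 00 and $c_\Delta=3c_N$ for types 10 and 01. For type 11 it gives $c_\Delta=\frac95c_N$ and $c_T=\frac65c_N$. All other couplings vanish.

For spin- and flavor-independent binding, Section 3 shows that Eq. (9) is exact for all two-block vertices. The spectator relations are exact for all one-block vertices.

### 4.1 ${\cal O}(p^1)$ relations

With $X=-u^{iA}$ one has $(c_N,c_\Delta,c_T)=(g_A/2,\,-e_1^{(1)},\,f_1^{(1)})$. The sum rule is

$$9g_A+2e_1^{(1)}=12f_1^{(1)} .\tag{10}$$

The spectator values $g_A=\frac53g_A^q$, $e_1^{(1)}=-\frac32g_A^q$ and $f_1^{(1)}=g_A^q$ are a special solution.

### 4.2 ${\cal O}(p^2)$ relations

Applying Eqs. (1) and (2) to the second-order terms of Ref. [1] gives Table 3.

**Table 3.** Second-order couplings in the notation of Ref. [1], with the superscript $(2)$ omitted. The coupling of $E_-$ has no counterpart there.

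| $X$ | Type | $c_N$ | $c_\Delta$ | $c_T$ |
|---|---|---|---|---|
| $u^{iA}u^{iA}$ | 00 | $-2\alpha_1$ | $2\hat e_1+\frac13\hat e_2+\frac23\hat e_3+\frac19\hat e_4$ | – |
| $u^{0A}u^{0A}$ | 00 | $2\alpha_1-4m^2\alpha_3$ | $-2\hat e_1-\frac13\hat e_2+4m^2\hat e_6+\frac23m^2\hat e_7$ | – |
| $u^{iA}u^{iB}$ | 02 | – | $\hat e_2+\frac13\hat e_4$ | – |
| $u^{0A}u^{0B}$ | 02 | – | $-\hat e_2+2m^2\hat e_7$ | – |
| $u^{iA}u^{jA}$ | 20 | – | $-\hat e_3-\frac16\hat e_4$ | – |
| $u^{iA}u^{jB}$ | 22 | – | $-\frac12\hat e_4$ | $2\hat f_1$ |
| $\epsilon^{ijk}\epsilon^{ABC}u^{jB}u^{kC}$ | 11 | $-\alpha_2$ | $\hat e_5$ | $\hat f_2$ |
| $B_+^{iA}$ | 11 | $\alpha_4$ | $-\hat e_8$ | $\hat f_3$ |
| $B_s^i$ | 10 | $\alpha_5$ | $-\hat e_9$ | – |
| $\tilde\chi_+^A$ | 01 | $\alpha_6$ | $-\hat e_{10}$ | – |
| $\langle\chi_+\rangle$ | 00 | $\alpha_7$ | $-\hat e_{11}$ | – |

The five sum rules are

$$\begin{gathered}
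\hat e_4=-6\hat f_1,\qquad \hat e_5=-9\alpha_2-6\hat f_2,\qquad \hat e_8=-9\alpha_4+6\hat f_3,\\
\hat e_9=-3\alpha_5,\qquad \hat e_{10}=-3\alpha_6 .
\end{gathered}\tag{11}$$

The constants that Ref. [1] sets to zero or relates to $k_5$ are pure two-quark effects when $z=0$:

$$\begin{gathered}
\hat f_1=2y_{22},\qquad \hat e_4=-12y_{22},\qquad \hat e_3=2y_{22}-6y_{20},\\
\hat e_2=4y_{22}+6y_{02},\qquad 2m^2\hat e_7=\hat e_2+6y'_{02}.
\end{gathered}\tag{12}$$

The prime refers to $u^0u^0$. For spin- and flavor-independent binding, Eq. (11) is exact and three more relations hold. They are $\hat e_{11}=-\alpha_7$, $\hat f_3=\frac65\alpha_4$, and the vanishing of the $E_-$ coupling.

### 4.3 ${\cal O}(p^3)$ relations

Applying Eq. (9) to Table 1 gives 45 sum rules among the 99 third-order constants:

- eleven of the form $c_\Delta=3c_N$;
- nine of the form $9c_N-c_\Delta=6c_T$;
- nine of the form $c_\Delta=3c_T$;
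- two of the form $2c_\Delta=3c_T$;
- five vanishing $c_\Delta$ and nine vanishing $c_T$.

As an example, take the product $u^i\tilde\chi_+$ and drop the superscript $(3)$. Its type-10 part has $c_N=-2\alpha_{19}$ and $c_\Delta=2\hat e_{33}+\frac13\hat e_{35}$. Its type-12 part has $c_\Delta=\hat e_{35}$ and $c_T=-\hat f_{32}$. Hence

$$6\hat e_{33}+\hat e_{35}=-18\alpha_{19},\qquad \hat e_{35}=-3\hat f_{32}.\tag{13}$$

The type-21 part of $\nabla^iE_+^j$ provides a check. It gives the quadrupole moments $Q_{\Delta^+}-Q_{\Delta^0}=\frac49c_\Delta$ and $Q_{\Delta^+p}=\frac{2\sqrt2}3c_T$, in a common normalization. The sum rule becomes $\sqrt2\,Q_{\Delta^+p}=Q_{\Delta^+}-Q_{\Delta^0}$, in agreement with the known two-quark result [17].

Twelve of the 45 sum rules concern three-block vertices. The other 33 are exact for spin- and flavor-independent binding. In that case five one-block couplings $y$ also vanish, which gives 38 exact relations.

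### 4.4 ${\cal O}(p^4)$ relations

Only the multiplicities of the types remain to be found. Four facts suffice to expand Eq. (6).

1. The symmetric traceless tensor $\nabla^{k-1}u$ has components $\ell=0,\dots,k$, of parity $(-1)^{\ell+1}$.
2. The tensor $\nabla f_+$ has parity-even components $\ell=0,1,2$ and parity-odd components $\ell=1,1,2$. The parities are reversed for $\nabla f_-$.
3. Powers of $u^{iA}$ follow from ${\rm Sym}^k(\mathbb R^3\otimes\mathbb R^3)=\bigoplus_\mu\mathbb S_\mu\otimes\mathbb S_\mu$. The spins in $\mathbb S_\mu$ are $\{0,2,4\}$, $\{1,2,3\}$, $\{0,2\}$, $\{1\}$ for $k=4$, and $\{1,3\}$, $\{1,2\}$, $\{0\}$ for $k=3$.
4. By Eq. (3), a parity-even product is $\cal T$ odd exactly when it contains an odd number of factors $\nabla,f_-,\langle f_+\rangle,\tilde\chi_\pm$.

Consider, for example, the class $\nabla u\tilde f_+$. For $\ell=0,1,2,3$, the products $h\tilde f_+$ and $u\nabla\tilde f_+$ have multiplicities $(1,3,2,1)$ and $(1,5,3,1)$. Time derivatives of $u\tilde f_+$ remove $(1,2,1,0)$. This leaves $(1,6,4,2)$ for each $t=0,1,2$, all $\cal T$ odd. Table 4 collects all classes.

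**Table 4.** Numbers of fourth-order tensors. Derivatives are distributed in all ways within a class. Column "3" contains the natural tensors with $\ell=3$ or $t=3$.

| Class | 00 | 10, 01 | 11 | 20, 02 | 21, 12 | 22 | 3 | $\overline{11}$ | $\overline{12},\overline{21},\overline{22}$ |
|---|---|---|---|---|---|---|---|---|---|
| $u^4$ | 5 | 0 | 4 | 10 | 0 | 6 | 4 | 0 | 4 |
| $\nabla u^3$ | 0 | 4 | 0 | 0 | 11 | 0 | 6 | 9 | 3 |
| $u^2\tilde f_+$ | 2 | 0 | 10 | 5 | 0 | 4 | 7 | 0 | 12 |
| $u^2f_-$ | 0 | 6 | 0 | 0 | 12 | 0 | 4 | 10 | 4 |
| $u^2\langle f_+\rangle$ | 0 | 6 | 0 | 0 | 6 | 0 | 2 | 2 | 2 |
| $u^2\langle\chi_\pm\rangle$ | 2 | 0 | 2 | 3 | 0 | 1 | 0 | 0 | 1 |
| $u^2\tilde\chi_\pm$ | 0 | 6 | 0 | 0 | 5 | 0 | 3 | 4 | 1 |
| $\nabla^2u^2$ | 3 | 0 | 2 | 7 | 0 | 4 | 2 | 0 | 2 |
| $\nabla u\tilde f_+$ | 0 | 7 | 0 | 0 | 10 | 0 | 4 | 6 | 4 |
| $\nabla u\langle f_+\rangle$ | 0 | 0 | 6 | 0 | 0 | 0 | 2 | 0 | 4 |
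| $\nabla uf_-$ | 3 | 0 | 5 | 8 | 0 | 5 | 2 | 0 | 10 |
| $\nabla u\langle\chi_\pm\rangle$ | 0 | 2 | 0 | 0 | 2 | 0 | 0 | 3 | 0 |
| $\nabla u\tilde\chi_\pm$ | 2 | 0 | 3 | 4 | 0 | 2 | 0 | 0 | 5 |
| $ff$ | 6 | 6 | 6 | 10 | 6 | 4 | 0 | 4 | 4 |
| $f\chi$ | 0 | 4 | 6 | 0 | 2 | 0 | 0 | 4 | 2 |
| $\chi\chi$ | 4 | 2 | 0 | 2 | 0 | 0 | 0 | 0 | 0 |
| $\nabla^2f$ | 0 | 1 | 1 | 0 | 0 | 0 | 2 | 1 | 1 |
| $\nabla^2\chi$ | 1 | 1 | 0 | 1 | 1 | 0 | 0 | 0 | 0 |
| Total | 28 | 45 | 45 | 50 | 55 | 26 | 38 | 43 | 59 |

The first three totals add up to 118, the known number of fourth-order $\pi NN$ terms [4]. The $\Delta\Delta$ and $N\Delta$ sectors have 287 and 228 terms, whereas Ref. [5] lists 318 and 218. We have not compared these numbers with the output of the algorithm of Ref. [15].

Equation (9) gives 268 sum rules, of which 132 concern vertices with at most two blocks. The last two classes contain five one-block couplings $y$. Table 5 summarizes all four orders.

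**Table 5.** Numbers of LECs and relations.

| | $p$ | $p^2$ | $p^3$ | $p^4$ |
|---|---|---|---|---|
| LECs ($NN$, $\Delta\Delta$, $N\Delta$) | 1, 1, 1 | 7, 11, 4 | 23, 42, 34 | 118, 287, 228 |
| Spectator relations | 2 | 15 | 76 | 515 |
| Sum rules with arbitrary two-quark terms | 1 | 5 | 45 | 268 |
| Relations exact for spin- and flavor-independent binding | 2 | 8 | 38 | 137 |

## 5 Values of the factors $k_i$

We now return to the spectator approximation. By Table 2, a quark term $\bar\psi O\psi$ produces the $\Delta\Delta$ term $-3\bar T^\lambda OT_\lambda$. It produces an $N\Delta$ term only if it has type 11, and then through $\sigma^i\tau^A\to2S^i\Theta^A$.

The second identity in Eq. (2) gives $i(\sigma^iS^j-\sigma^jS^i)=\epsilon^{ijk}S^k$. The correspondences for $\gamma^\mu\gamma_5$ and $\sigma^{\mu\nu}$ in Ref. [1] are thus the same replacement, and

$$k_1=k_2=1 .\tag{14}$$

The only freedom is a common sign, which is the phase of the $\Delta$ field.

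The remaining factors must vanish, because one-quark operators have $\ell\le1$. In Table 4 of Ref. [1], each of them generates a vertex with $\ell\ge2$ that no other entry cancels.

- The entry $\hat e_3^{(2)}=-6k_5\beta_1^{(2)}$ gives the type-20 coupling $6k_5\beta_1^{(2)}$, by Table 3.
- By Eq. (7), the type-31 coupling of $u^iu^ju^k$ is proportional to $\hat e_6^{(3)}+2\hat e_7^{(3)}=-6k_6(\beta_1^{(3)}+\beta_2^{(3)})$.
- The entry $\hat e_{22}^{(3)}=6k_7m\beta_{10}^{(3)}$ couples $B_s^lu^k$ to $\sigma_1^k\sigma_2^l$, by the last identity in Eq. (2).
- The entry $\hat f_{22}^{(3)}=4k_4\beta_{15}^{(3)}$ couples $u^iE_-^j$ to $\sigma^iS^j+\sigma^jS^i$.
- The entry $\hat f_{29}^{(3)}=2k_3\beta_{18}^{(3)}$ couples $\nabla^jB_-^i$ to $\sigma^iS^j$, including its symmetric part.

Since the $\beta_i$ are arbitrary,

$$k_3=k_4=k_5=k_6=k_7=0 .\tag{15}$$

With indices paired in order, the spectator relations beyond leading order are therefore

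$$\begin{aligned}
&\hat e^{(2)}_{1,5,6,8,9,10,11}=-3\beta^{(2)}_{1,\dots,7},\qquad \hat f_2^{(2)}=-2\beta_2^{(2)},\qquad \hat f_3^{(2)}=2\beta_4^{(2)},\\
&\hat e^{(3)}_{1,2,3,9,10,12,13,14,15,16,17,23,24,25,26,27,28,32,33,34,36,37,38}=-3\beta^{(3)}_{1,\dots,23},\\
&\hat f^{(3)}_{1,2,6,7,11,17,28,30,33}=2\beta^{(3)}_{1,2,4,5,9,14,18,20,21},
\end{aligned}\tag{16}$$

with all other couplings zero. This removes thirteen entries of Ref. [1]. It also reverses the sign of $\hat f_2^{(2)}$ relative to $\hat f_3^{(2)}$, which cannot be changed by a choice of phase.

Reference [1] proposed $k_1=\sqrt{3/2}$ because the measured $\pi N\Delta$ coupling exceeds its quark-model value. This enhancement is a many-quark effect. If $f_1^{(1)}=\frac35\kappa g_A$ is produced by two-quark operators, Eq. (10) requires

$$e_1^{(1)}=-\tfrac9{10}(5-4\kappa)\,g_A .$$

For $\kappa=\sqrt{3/2}$, this is about one tenth of the spectator value. Enhancing $f_1^{(1)}$ while keeping $e_1^{(1)}=-\frac9{10}g_A$, as in Ref. [1], requires a three-quark operator.

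## 6 Discussions

In a basis of definite spin and isospin rank, the matching to the quark model reduces to Table 2 at every chiral order. The spectator approximation then fixes all $\Delta$ couplings in terms of nucleon couplings. Two-quark operators supply most of the couplings that it sets to zero, and they leave precisely the sum rules (9).

These are statements about static quark models and are not theorems of QCD. Chiral loops and recoil corrections, which shift an LEC by lower-order constants divided by powers of $m$, are not included. The two-quark truncation also differs from the $1/N_c$ expansion. In particular, the type-33 operator ${\cal G}^3/N_c^3$ is not suppressed at large $N_c$ [7], so the vanishing of its coupling is among the least reliable of the sum rules.

The two-quark truncation refers to the basis of Table 1 and its higher-order continuation. Removing a time derivative in a different way generates commutators with lower-order vertices. A commutator with a one-quark operator does not raise the number of active quarks. The spectator relations are therefore independent of this choice. The sum rules depend on it only at second order in the two-quark couplings, counting $m_\Delta-m_N$ among them.

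The relations $c_\Delta=3c_N$ are the most convenient to use, since they give $\Delta$ couplings from nucleon data alone and receive no two-quark correction. There are 2, 11 and 45 of them at orders $p^2$, $p^3$ and $p^4$. A lattice determination of both sides of any of them would, after loop and recoil corrections, measure a three-quark coupling.
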